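\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal waiting time law for Borel-Cantelli systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo and Kim proved that if decreasing sequences of concentric balls are
strongly Borel-Cantelli, then the waiting time of a small ball $B$ is almost
surely $\mu(B)^{-1+o(1)}$. We show that under the same hypothesis it is
$\mu(B)^{-1}\exp\big(o(\sqrt{-\log\mu(B)})\big)$. This error term is optimal,
even for interval maps for which every sequence of intervals of divergent total
length is strongly Borel-Cantelli. The ordinary Borel-Cantelli property gives
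no upper bound valid for all small radii, but we prove that it is equivalent to
a waiting time condition along sequences of radii.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ preserve a probability measure $\mu$ on $X$. For measurable sets $A_n$
put
\[
S_N(x)=\sum_{n=1}^N1_{A_n}(T^nx),\qquad E_N=\sum_{n=1}^N\mu(A_n).
\]
If $E_N$ is bounded, then $S_N(x)$ is bounded for a.e.\ $x$, by the classical
Borel-Cantelli lemma. A sequence with $E_N\to\infty$ is called
\emph{Borel-Cantelli} (BC) if $S_N\to\infty$ a.e., and \emph{strongly
Borel-Cantelli} (SBC) if $S_N/E_N\to1$ a.e. These properties hold for many
natural sequences in expanding and hyperbolic systems \cite{Ph,CK}. They can
fail for decreasing balls under rotations, and even under mixing maps
\cite{Kur,F}.

Now let $X$ be a metric space with $\mu$ a Borel measure. Throughout, $y$ is a
point with $\mu(\{y\})=0$ such that all the balls $B_r=B(y,r)$ have positive
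measure. The balls may be taken open or closed. We say that the system is
\emph{BC at $y$} (respectively \emph{SBC at $y$}) if every sequence $B_{r_n}$
with $r_n$ nonincreasing and $\sum\mu(B_{r_n})=\infty$ is BC (respectively
SBC). The waiting time of a set $A$ is
$\tau_A(x)=\min\{n\ge1:T^nx\in A\}$, and we abbreviate
\[
\tau_r=\tau_{B_r},\qquad \ell(r)=-\log\mu(B_r).
\]
Galatolo and Kim \cite[Theorem 2.4]{GK} proved that, for a.e.\ $x$,
\begin{align}
\liminf_{r\to0}\frac{\log\tau_r(x)}{\ell(r)}&=1
&&\text{if the system is BC at $y$,}\label{gk1}\\
\lim_{r\to0}\frac{\log\tau_r(x)}{\ell(r)}&=1
&&\text{if it is SBC at $y$ (for closed balls).}\label{gk2}
\end{align}
Their argument was adapted to return times by Persson \cite{P}. Bajovi\'c and
Petkovi\'c \cite{BP} recently extended it to the exponent-$s$ shrinking target
property of Tseng \cite{Ts}; for $s=1$ their conclusions are again \eqref{gk1}
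and \eqref{gk2}. Finer almost sure estimates are known when the SBC property
comes with an error term, or under quantitative mixing assumptions
\cite{HNT,HKKP}. As far as we know, no rate in \eqref{gk2} has been obtained
from its own, purely qualitative, hypothesis.

In this paper we show that there is such a rate and we determine it. In
Section~\ref{s2} we prove (Theorem~\ref{main}) that if the system is SBC at
$y$, then
\begin{equation}\label{rate}
\frac{\log\tau_r(x)}{\ell(r)}=1+o\Big(\frac1{\sqrt{\ell(r)}}\Big)
\quad\text{for a.e.\ }x.
\end{equation}
In Section~\ref{s3} we show that nothing better is true
(Theorem~\ref{sharp}). More precisely, for a nondecreasing function $\psi$,
the bound $\mu(B_r)\tau_r\le e^{\psi(\ell(r))}$ holds eventually in all SBC
systems if and only if $\liminf_{u\to\infty}\psi(u)/\sqrt u>0$. The examples
preserve Lebesgue measure on $[0,1]$, work at every centre, and have the SBC
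property for arbitrary sequences of intervals. The same construction shows that
the lower limit in \eqref{gk1} need not be a limit, and that the BC property
gives no eventual upper bound on $\tau_r$ at all (Theorem~\ref{nobound}).
Finally, in Section~\ref{s4} we replace \eqref{gk1} by an equivalence
(Theorem~\ref{equiv}): the system is BC at $y$ if and only if
$\liminf_k\mu(B_{r_k})\tau_{r_k}=0$ a.e.\ for every sequence $r_k\to0$.

\section{Strong Borel-Cantelli implies a rate for the waiting time}\label{s2}

As in \cite{GK}, we use the fact that a long wait keeps $S_N$ constant while
$E_N$ grows. We apply it to a test sequence in which each ball is repeated
until $E_N$ has increased by a definite factor.

\begin{lemma}\label{test}
Let the system be SBC at $y$. Let $c>0$, let $K$ be an infinite set of positive
integers and let $(r_k)_{k\in K}$ be nonincreasing. Put
$N_k=\lceil e^{ck}/\mu(B_{r_k})\rceil$. Then for a.e.\ $x$ we have
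$\tau_{r_k}(x)\le N_k$ for all large $k\in K$.
\end{lemma}

\begin{proof}
The numbers $N_k$ are nondecreasing and tend to infinity. Let $k'$ denote the
predecessor of $k$ in $K$, with $N_{k'}=0$ if $k=\min K$. Put $A_n=B_{r_k}$ for
$N_{k'}<n\le N_k$. Since $\mu(B_{r_k})N_{k'}\le e^{c(k-1)}+1$, we have
\[
E_{N_k}-E_{N_{k'}}\ge(1-e^{-c})e^{ck}-1,\qquad
E_{N_k}\le\sum_{j=1}^k(e^{cj}+1)\le\frac{2e^{ck}}{1-e^{-c}}.
\]
Thus $E_N\to\infty$ and $\limsup_kE_{N_{k'}}/E_{N_k}<1$. The sequence $A_n$ is
SBC, so for a.e.\ $x$ we have $S_{N_k}(x)>S_{N_{k'}}(x)$ for large $k\in K$.
This means that $T^nx\in B_{r_k}$ for some $n\le N_k$.
\end{proof}

The lemma loses $ck$ in $\log\tau$ at the $k$-th radius. Interpolating between
consecutive radii loses $\ell(r_{k+1})-\ell(r_k)$. The two losses balance when
$\ell(r_k)$ grows like $k^2$, and this produces the square root.

\begin{theorem}\label{main}
If the system is SBC at $y$, then
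\[
\lim_{r\to0}\frac{\log\big(\mu(B_r)\,\tau_r(x)\big)}{\sqrt{-\log\mu(B_r)}}=0
\quad\text{for a.e.\ }x.
\]
\end{theorem}

\begin{proof}
Fix $0<c<1$. For $k\ge1$ let
\[
J_k=\{r>0:\ ck^2\le\ell(r)<c(k+1)^2\},\qquad K=\{k:J_k\neq\emptyset\}.
\]
Since $\ell(r)$ is finite and tends to infinity as $r\to0$, the set $K$ is
infinite and every small $r$ lies in some $J_k$. For $k\in K$ put
\[
C_k=\bigcap_{r\in J_k}B_r,\qquad P_k=2e^{ck+c(k+1)^2}.
\]
The set $C_k$ is the intersection of the balls along a nonincreasing sequence
of radii in $J_k$. Hence there is $r_k\in J_k$ with
$\mu(B_{r_k}\setminus C_k)\le2^{-k}/P_k$. The radii $r_k$ decrease, and the
numbers $N_k$ of Lemma~\ref{test} satisfy $N_k\le P_k$.

The points which visit $B_{r_k}\setminus C_k$ at one of the times
$1,\dots,N_k$ form a set of measure at most $2^{-k}$. By the classical
Borel-Cantelli lemma and Lemma~\ref{test}, for a.e.\ $x$ we have
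$\tau_{C_k}(x)\le P_k$ for all large $k\in K$. For such $k$ and every
$r\in J_k$,
\[
\log\big(\mu(B_r)\tau_r(x)\big)\le\log P_k-ck^2=3ck+c+\log2
\le3\sqrt c\,\sqrt{\ell(r)}+2.
\]
Letting $c\to0$ along a sequence, we see that the upper limit is at most $0$.

The lower bound holds in every system (compare \cite[Remark 2.2]{GK}). The
union $U_k$ of the balls $B_r$ with $\ell(r)\ge k$ has measure at most
$e^{-k}$, so $\mu(\tau_{U_k}\le e^k/k^2)\le k^{-2}$. Hence for a.e.\ $x$, all
large $k$ and $k\le\ell(r)<k+1$, we have
$\mu(B_r)\tau_r(x)\ge e^{-1}k^{-2}\ge e^{-1}\ell(r)^{-2}$. So the lower limit
is at least $0$.
\end{proof}

\begin{remark}
In probability there is no loss: if the system is SBC at $y$, then
\[
\lim_{u\to\infty}\limsup_{r\to0}\mu\big(\mu(B_r)\tau_r>u\big)=0.
\]
Otherwise there would be $\epsilon>0$ and decreasing radii $r_k$ with
$\mu(\mu(B_{r_k})\tau_{r_k}>2e^k)\ge\epsilon$, contrary to Lemma~\ref{test}
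with $c=1$. An example showing that Theorem~\ref{main} is sharp must therefore
be built from rare events.
\end{remark}

\section{Borel-Cantelli systems with long waiting times}\label{s3}

In this section $\mu$ is Lebesgue measure on $[0,1]$. We construct a map under
which each digit of $x$ is drawn afresh at every step, except that the $k$-th
digit avoids a small set of values which changes very slowly. Every target is
then blocked for a long time with a small probability. These probabilities will
have a divergent sum, but will be too small to disturb the counting of visits.

The parameters are integers $M_k\ge4$ and $b_k$, $k\ge1$, such that
\begin{equation}\label{par}
M_k\text{ divides }b_k,\qquad b_k\ge4k^2M_k.
\end{equation}
Put $q_0=1$ and
\[
q_k=b_1\cdots b_k,\qquad L_k=\Big\lfloor\frac{q_k}{k^2M_k}\Big\rfloor\ge4,
\qquad\lambda_k=1-\frac1{L_k}.
\]

We first define a finite Markov chain for each $k$. The \emph{colour} of a
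digit $a\in\{0,\dots,b_k-1\}$ is $\chi(a)=\lfloor aM_k/b_k\rfloor$, regarded
modulo $M_k$. For $\xi\in\mathbb Z/M_k\mathbb Z$ let $F_\xi$ be the set of the
$2b_k/M_k$ digits of colour $\xi$ or $\xi+1$. The states are the pairs
$z=(a,\xi)$ with $a\notin F_\xi$. In one step, $\xi$ is redrawn uniformly with
probability $1/L_k$ and is otherwise kept. Then $a$ is drawn uniformly outside
$F_\xi$, for the new value of $\xi$. The uniform distribution $\pi_k$ on the
states is stationary. The $d$-step transition probabilities from $z=(a,\xi)$ to
$z'=(a',\xi')$ are, for $d\ge1$,
\begin{equation}\label{trans}
p_k^d(z,z')=\big(1-\lambda_k^d+M_k\lambda_k^d1_{\{\xi'=\xi\}}\big)\pi_k(z')
\le(1+M_k\lambda_k^d)\,\pi_k(z').
\end{equation}

Next we turn the chains into a map. A state $z_k=(a_k,\xi_k)$ is coded by $a_k$
and $w_{k,0}=\xi_k-\chi(a_k)\in\{1,\dots,M_k-2\}$. Under $\pi_k$ these two
coordinates are independent and uniform. One step can be written as
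$z'=\Phi_k(z,w)$, where $w$ is uniform on a set of
$L_k\cdot M_k\cdot(b_k-2b_k/M_k)$ elements. The three factors decide whether
$\xi$ is redrawn, its value if it is redrawn, and the position of $a'$ among
the permitted digits. Let $\Omega_k$ be the space of sequences
$(z_k,w_{k,1},w_{k,2},\dots)$ with the product $\mu_k$ of the uniform measures.
This measure is preserved by
\[
T_k(z_k,w_{k,1},w_{k,2},\dots)=(\Phi_k(z_k,w_{k,1}),w_{k,2},\dots).
\]
Let $T=\prod_kT_k$, acting on $\prod_k(\Omega_k,\mu_k)$.

Arrange all the coordinates $a_k$ and $w_{i,n}$ ($i\ge1$, $n\ge0$) in one list,
with the $a_k$ in their natural order, so that the following holds.
\begin{itemize}
\item[$(*)$] Every $w_{i,n}$ which precedes $a_k$ has $i<k$ and $n\le k$. The
product of the numbers of values taken by these $w_{i,n}$ is at most $k$.
\end{itemize}
To achieve this, enumerate the $w_{i,n}$ in any way and insert each one
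sufficiently late. We read the list as the digits of a mixed radix expansion,
all radices being at least $2$. Up to null sets, this identifies the product
space with $([0,1],\mu)$, and $T$ with a measure preserving map of $[0,1]$.

Fixing the first $j\ge0$ coordinates in the list defines an interval, called a
\emph{cell of level $j$}. Cells of the same level have the same length. A
\emph{box} is a union, possibly empty, of cells of level $j+1$ lying in a
single cell of level $j$, for some $j$. For $H\ge1$ put
\[
\delta(H)=\sup\{1/M_k:\ b_k>H\}.
\]
The next lemma says that the indicator of a box is close in $L^1$ to a function
with summable correlations.

\begin{lemma}\label{corr}
Let $H\ge1$. There are numbers $\gamma_d\ge0$ with
$\sum_{d\ge1}\gamma_d\le12H$, and for each box $A$ a function $0\le g_A\le1$,
such that $\int g_A=\mu(A)$, $\|g_A-1_A\|_1\le4\delta(H)\mu(A)$, and
\[
\int g_A\cdot f\circ T^d\,d\mu\le(\mu(A)+\gamma_d)\int f\,d\mu
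\qquad\text{for all }f\ge0,\ d\ge1.
\]
\end{lemma}

\begin{proof}
Let $A$ be a box in a cell of level $j_0$, and let $a_k$ be the first of the
digits $a_1,a_2,\dots$ whose position in the list exceeds $j_0$. Then
$A=A'\cap\{a_k\in D\}$ for a set of digits $D$, where $A'$ depends only on
coordinates preceding $a_k$, and $a_1,\dots,a_{k-1}$ are constant on $A'$. In
particular $\mu(A)\le1/q_{k-1}$.

If $b_k\le H$, put $g_A=1_A$. If $b_k>H$, put $g_A=1_{A'}\,h(z_k)$, where
\[
h(a,\xi)=\Big(1-\frac2{M_k}\Big)1_D(a)+\frac{|D\cap F_\xi|}{b_k}\in[0,1].
\]
The conditional mean of $h$ given $\xi$ is
$|D\setminus F_\xi|/b_k+|D\cap F_\xi|/b_k=|D|/b_k$. Hence $\int g_A=\mu(A)$.
Each digit lies in exactly two of the sets $F_\xi$, so the last term of $h$ has
mean $2|D|/(M_kb_k)$. This gives $\|g_A-1_A\|_1\le4\mu(A)/M_k$.

Suppose that $g\ge0$ depends only on the coordinates
$a_i,w_{i,0},\dots,w_{i,t}$ with $i\le j$, and let $d>t$. These coordinates
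determine the states of the first $j$ chains at time $t$. Conditionally on
them, the law of $T^dx$ has a density with respect to $\mu$ which is a product
of $j$ ratios $p_i^{d-t}/\pi_i$. By \eqref{trans},
\begin{equation}\label{mix}
\int g\cdot f\circ T^d\le\prod_{i\le j}(1+M_i\lambda_i^{d-t})\int g\int f.
\end{equation}
When $j=k-1$, this remains true with $g\,h(z_k)$ in place of $g$. Indeed the
measure $h\,d\pi_k$ has uniform $\xi$-marginal, and $p_k^d(z,\cdot)$ depends
only on $\xi$. So $T_k^d$ sends $h\,d\mu_k$ to $(\int h)\mu_k$.

If $d<2k$, we bound $g_A$ by the indicator of the set on which
$a_1,\dots,a_{k-1}$ take their prescribed values. We apply \eqref{mix} with
$t=0$ and $j=k-1$. Since $b_i\ge2(1+M_i)$,
\[
\int g_A\cdot f\circ T^d\le\prod_{i<k}\frac{1+M_i}{b_i}\int f
\le2^{1-k}\int f\le2^{1-d/2}\int f.
\]
If $d\ge2k$, we take $j=k$ when $b_k\le H$ and $j=k-1$ when $b_k>H$. In both
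cases $\mu(A)\le H/q_j$. By $(*)$ we may apply \eqref{mix} with $t=k$. Writing
$\Pi_j(d)=\prod_{i\le j}(1+M_i\lambda_i^{d/2})$, we obtain
\[
\int g_A\cdot f\circ T^d\le\mu(A)\Pi_j(d)\int f
\le\Big(\mu(A)+H\,\frac{\Pi_j(d)-1}{q_j}\Big)\int f.
\]
So we can take $\gamma_d=2^{1-d/2}+H\sum_{j\ge1}(\Pi_j(d)-1)/q_j$.

It remains to sum over $d$. Telescoping the product gives
\[
\frac{\Pi_j(d)-1}{q_j}
\le\frac1{q_j}\sum_{i\le j}M_i\lambda_i^{d/2}\prod_{i<m\le j}(1+M_m)
\le\sum_{i\le j}2^{i-j}\,\frac{M_i\lambda_i^{d/2}}{q_i}.
\]
Since $\sum_{d\ge1}\lambda_i^{d/2}\le2L_i$ and $M_iL_i/q_i\le i^{-2}$, we get
$\sum_d\gamma_d\le5+4H\sum_ii^{-2}\le12H$.
\end{proof}

We now pass from correlations to counting by the usual second moment argument
(compare \cite{Ph,CK}).

\begin{proposition}\label{count}
For every sequence of intervals $A_n\subset[0,1]$, every $N$ and every $H\ge1$,
\[
\|S_N-E_N\|_1\le50\sqrt{HE_N}+4\delta(H)E_N.
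\]
\end{proposition}

\begin{proof}
Suppose first that the $A_n$ are boxes, and let
$G=\sum_{n\le N}g_{A_n}\circ T^n$. By Lemma~\ref{corr} we have $\int G=E_N$,
$\|S_N-G\|_1\le4\delta(H)E_N$, and
\[
\int G^2\le E_N+2\sum_{m<n\le N}(\mu(A_m)+\gamma_{n-m})\mu(A_n)
\le E_N^2+25HE_N.
\]
Hence, for boxes,
\begin{equation}\label{boxes}
\|S_N-E_N\|_1\le5\sqrt{HE_N}+4\delta(H)E_N.
\end{equation}

Now let $I$ be an interval of positive length; we ignore endpoints. Let $I_j$
be the union of the cells of level $j$ contained in $I$, put
$I_{-1}=\emptyset$, and let $j_0$ be the first level with
$I_{j_0}\ne\emptyset$. At each level at most two cells meet $I$ without being
contained in it. So $I_{j_0+p}\setminus I_{j_0+p-1}$ is a disjoint union of two
boxes for every $p\ge0$. Each has measure at most $2^{1-p}\mu(I)$, because a
cell of level $j_0$ fits in $I$ and lengths at least halve from one level to
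the next. These boxes exhaust $I$ up to a null set.

Decompose every $A_n$ in this way, apply \eqref{boxes} to the two resulting
sequences of boxes for each $p$, and add. The result follows, since
$10\sum_{p\ge0}2^{(1-p)/2}<50$.
\end{proof}

\begin{lemma}\label{wait}
Assume that $\sum_k1/M_k=\infty$, and put $r_k=(2kq_{k-1}M_k)^{-1}$. For every
$y\in[0,1]$ we have $\ell(r_k)\le\log(1/r_k)\le\log q_k$, and for a.e.\ $x$
there are infinitely many $k$ with
\[
\mu(B_{r_k})\,\tau_{r_k}(x)>\frac{b_k}{4k^3M_k^2}.
\]
\end{lemma}

\begin{proof}
We have $r_k\le\mu(B_{r_k})\le2r_k$, and $1/r_k\le q_k$ by \eqref{par}. This
proves the first claim.

By $(*)$, the coordinates preceding $a_k$ define at most $kq_{k-1}$ cells. The
colour of $a_k$ divides each of them into $M_k$ equal intervals, of length at
least $2r_k$. From left to right, the colours of all these intervals run
cyclically through $\mathbb Z/M_k\mathbb Z$. Up to a null set, $B_{r_k}$ lies
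in two consecutive intervals. Hence there is $\xi^*$ such that
$a_k\in F_{\xi^*}$ a.e.\ on $B_{r_k}$.

Let $G_k$ be the event that $\xi_k=\xi^*$ at time $0$ and that $\xi_k$ is not
redrawn in the first $L_k$ steps. Then
$\mu(G_k)=\lambda_k^{L_k}/M_k\ge1/(4M_k)$. Almost everywhere on $G_k$ we have
$\tau_{r_k}>L_k$, and so
\[
\mu(B_{r_k})\tau_{r_k}>r_k\,\frac{q_k}{2k^2M_k}=\frac{b_k}{4k^3M_k^2}.
\]
The events $G_k$ are independent and $\sum\mu(G_k)=\infty$, so a.e.\ $x$ lies
in infinitely many of them.
\end{proof}

\begin{theorem}\label{sharp}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with
$\liminf_{u\to\infty}\psi(u)/\sqrt u=0$. There is a map $T$ of $[0,1]$
preserving Lebesgue measure such that:
\begin{enumerate}
\item[(i)] every sequence of intervals of divergent total length is SBC;
\item[(ii)] for every $y\in[0,1]$ and a.e.\ $x$ there are arbitrarily small $r$
with $\mu(B_r)\tau_r(x)>e^{\psi(\ell(r))}$.
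\end{enumerate}
\end{theorem}

\begin{proof}
Choose positive integers $\beta_1\le\beta_2\le\cdots$ such that, with
$m_i=2^i\beta_i$,
\begin{equation}\label{beta}
2^{\beta_i/2}\ge32m_i^4,\qquad\psi(2m_i\beta_i)\le\beta_i/4.
\end{equation}
For fixed $i$, the first condition holds for all large $\beta_i$. The second
holds for $\beta_i=\lfloor\sqrt{u/2^{i+1}}\rfloor$ whenever $u$ is large and
$\psi(u)/\sqrt u$ is small enough. So the choice is possible.

Split the positive integers into consecutive blocks of lengths
$m_1,m_2,\dots$. For $k$ in the $i$-th block put
\[
M_k=m_i,\qquad b_k=2^{\beta_i}m_i.
\]
Such a $k$ is at most $2m_i$. By \eqref{beta}, we have $M_k\ge4$, condition
\eqref{par} holds, and $b_k\le2^{9\beta_i/8}\le e^{\beta_i}$.

(i) Let $A_n$ be intervals with $E_N\to\infty$, and fix $\theta>1$. We have
\[
\sum_{j\ge1}\delta(\theta^{j/2})
\le\sum_i\frac{\#\{j\ge1:\theta^{j/2}<e^{\beta_i}\}}{m_i}
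\le\frac2{\log\theta}\sum_i2^{-i}<\infty.
\]
Let $N_j$ be the first index with $E_{N_j}\ge\theta^j$, so that
$E_{N_j}\le\theta^j+1$. Proposition~\ref{count} with $H=\theta^{j/2}$ gives
\[
\|S_{N_j}/E_{N_j}-1\|_1\le50\,\theta^{-j/4}+4\delta(\theta^{j/2}).
\]
This is summable in $j$, so $S_{N_j}/E_{N_j}\to1$ a.e. Since $S_N$ and $E_N$
are nondecreasing, the limit points of $S_N/E_N$ lie a.e.\ in
$[\theta^{-1},\theta]$. Now let $\theta\to1$ along a sequence.

(ii) Each block contributes $1$ to $\sum1/M_k$, so Lemma~\ref{wait} applies.
For $k$ in the $i$-th block we have $\ell(r_k)\le\log q_k\le2m_i\beta_i$.
Therefore, by \eqref{beta},
\[
\frac{b_k}{4k^3M_k^2}\ge\frac{2^{\beta_i}}{32m_i^4}\ge2^{\beta_i/2}
\ge e^{\beta_i/4}\ge e^{\psi(\ell(r_k))}.\qedhere
\]
\end{proof}

Together, Theorems~\ref{main} and~\ref{sharp} identify all the monotone upper
bounds which follow from the SBC property.

\begin{corollary}
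For a nondecreasing $\psi:[0,\infty)\to[0,\infty)$ the following are
equivalent.
\begin{enumerate}
\item[(i)] In every system which is SBC at $y$, for a.e.\ $x$ we have
$\tau_r(x)\le\mu(B_r)^{-1}e^{\psi(\ell(r))}$ for all small $r$.
\item[(ii)] $\liminf_{u\to\infty}\psi(u)/\sqrt u>0$.
\end{enumerate}
\end{corollary}

The strong property cannot be replaced by the ordinary one, nor even by its
$L^1$ version.

\begin{theorem}\label{nobound}
Let $\psi:[0,\infty)\to[0,\infty)$ be any nondecreasing function. There is a
map $T$ of $[0,1]$ preserving Lebesgue measure which satisfies conclusion (ii)
of Theorem~\ref{sharp}, and for which every sequence of intervals of divergent
total length is BC and satisfies $S_N/E_N\to1$ in $L^1$.
\end{theorem}

\begin{proof}
Take $M_k=k+3$. The radius $r_k$ of Lemma~\ref{wait} does not depend on $b_k$.
So we can choose $b_k$ inductively, subject to \eqref{par}, with
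$b_k\ge4k^3M_k^2\exp\psi(\log(1/r_k))$. Lemma~\ref{wait} then gives the long
waits.

Since $M_k\to\infty$, we have $\delta(H)\to0$ as $H\to\infty$.
Proposition~\ref{count} with $H=\sqrt{E_N}$ shows that $S_N/E_N\to1$ in $L^1$.
As $S_N$ is nondecreasing, it follows that $S_N\to\infty$ a.e.
\end{proof}

For $\psi(u)=u^2$ this is a system which is BC at every $y$, while
$\limsup_{r\to0}\log\tau_r(x)/\ell(r)=\infty$ for every $y$ and a.e.\ $x$.

\begin{remark}
The maps of this section are continuous on the space of digit sequences, but
not on $[0,1]$. We do not know whether \eqref{rate} can be improved for smooth
maps preserving a volume.
\end{remark}

\section{Waiting time and monotone shrinking targets}\label{s4}

We return to a general system. By Theorem~\ref{nobound}, the BC property does
not control the waiting time at all small radii. We show that it corresponds
exactly to a control along each sequence of radii. The converse statements in
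\cite[Section 3]{GK} and \cite{BP} restrict the decay of the radii; here no
such restriction is needed.

The closest precedent is the criterion of Boshernitzan and Chaika \cite{BoCh}
for the dual problem, in which the sequence of points is fixed and the centre
varies in an Ahlfors regular space. Their criterion goes back to Kurzweil's
argument \cite{Kur} and is related to ubiquitous systems \cite{BDV}. We use the
same idea of separation, but in time instead of space.

We allow a general time scale $R$. The choice
$R(r)=\lfloor\mu(B_r)^{-1}\rfloor$ gives the BC property at $y$, and
$R(r)=\lfloor\mu(B_r)^{-s}\rfloor$ gives the exponent-$s$ property of
\cite{Ts,BP}. Invariance of sets is understood up to null sets.

\begin{theorem}\label{equiv}
Let $R:(0,\infty)\to\{1,2,\dots\}$ be nonincreasing, with $R(r)\to\infty$ as
$r\to0$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every nonincreasing sequence $r_n$ with $\sum1/R(r_n)=\infty$,
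a.e.\ $x$ satisfies $T^nx\in B_{r_n}$ for infinitely many $n$.
\item[(b)] For every sequence $r_k\to0$, $\liminf_k\tau_{r_k}/R(r_k)=0$ a.e.
\item[(c)] For every sequence $r_k\to0$, $\liminf_k\tau_{r_k}/R(r_k)<\infty$
a.e.
\item[(d)] For every invariant set $Y$ of positive measure,
\[
\liminf_{r\to0}\mu\big(Y\cap\{\tau_r\le R(r)\}\big)>0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Fix $\epsilon>0$, and put $N_0=0$ and
$N_k=\lfloor\epsilon R(r_k)\rfloor$. Passing to a subsequence, we may assume
that $r_k$ decreases, that $N_1\ge1$ and that $N_k\ge2N_{k-1}$. Let
$\rho_n=r_k$ for $N_{k-1}<n\le N_k$. Each block contributes at least
$\epsilon/4$ to $\sum1/R(\rho_n)$. By (a), for a.e.\ $x$ we have
$\tau_{r_k}(x)\le\epsilon R(r_k)$ for infinitely many $k$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). For invariant $Y$ and positive integers $k,m$, splitting
the time interval into $k$ equal parts gives
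\begin{equation}\label{sub}
\mu(Y\cap\{\tau_A\le km\})\le k\,\mu(Y\cap\{\tau_A\le m\}).
\end{equation}
If (d) fails, there are radii $r_k\to0$ with
$\mu(Y\cap\{\tau_{r_k}\le R(r_k)\})\le2^{-k}$. Then
$\mu(Y\cap\{\tau_{r_k}\le kR(r_k)\})\le k2^{-k}$. So
$\tau_{r_k}/R(r_k)\to\infty$ a.e.\ on $Y$, contrary to (c).

(d)$\Rightarrow$(a). We may assume that $r_n\to0$. Indeed, if
$r_n\ge\rho>0$, we can use the smaller sequence which takes each value $\rho/j$
exactly $R(\rho/j)$ times. Let $\Lambda=\limsup T^{-n}B_{r_n}$. Since the balls
decrease, $\Lambda\subset T^{-1}\Lambda$, so $\Lambda$ is invariant (as
observed in \cite{F,GK}). Suppose that $Y=X\setminus\Lambda$ has positive
measure. Put
\[
V_j=B_{r_{2^j}},\qquad R_j=R(r_{2^j}),\qquad v_j=\frac{2^j}{R_j},\qquad
\varphi_j=1_{Y\cap V_j}\,\frac{\min(\tau_{V_j},R_j)}{R_j}.
\]
By Cauchy condensation, $\sum v_j=\infty$.

For any set $A$ we have $\{\tau_A>n\}=T^{-1}(\{\tau_A\ge n\}\setminus A)$.
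Hence $\mu(Y\cap A\cap\{\tau_A\ge n\})=\mu(Y\cap\{\tau_A=n\})$. Summing over
$1\le n\le R_j$ and using (d), we find $c>0$ and $j_0$ such that
\begin{equation}\label{mean}
\frac c{R_j}\le\int\varphi_j
=\frac{\mu(Y\cap\{\tau_{V_j}\le R_j\})}{R_j}\le\frac1{R_j}
\qquad(j\ge j_0).
\end{equation}
Consider $N$ consecutive times along an orbit. The return times at all the
visits to $V_j$ except the last add up to at most $N$, and the last visit
contributes at most $1$ to the sum of $\varphi_j$. Therefore, for every
$p\ge0$,
\begin{equation}\label{sep}
\sum_{n=p}^{p+N-1}\varphi_j\circ T^n\le1+\frac N{R_j}.
\end{equation}

Let $f_j=\sum_{n=1}^{2^j}\varphi_j\circ T^n$. For $j_0\le j\le i$, we use the
invariance of $\mu$, then \eqref{sep} for the sum over $m$, and then
\eqref{mean}:
\begin{align*}
\int f_jf_i&=\sum_{n=1}^{2^j}\sum_{m=1}^{2^i}
\int\varphi_j\circ T^{n+2^i-m}\cdot\varphi_i\circ T^{2^i}\\
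&\le2^j\Big(1+\frac{2^i}{R_j}\Big)\frac1{R_i}=2^{j-i}v_i+v_iv_j.
\end{align*}
Put $Z_J=\sum_{j=j_0}^Jf_j$ and $W_J=\sum_{j=j_0}^Jv_j$. Then
$\int Z_J\ge cW_J$ and $\int Z_J^2\le4W_J+2W_J^2$. The Paley-Zygmund inequality
gives
\[
\mu\Big(Z_J\ge\frac{cW_J}2\Big)\ge\frac{c^2W_J^2}{4(4W_J+2W_J^2)}
\longrightarrow\frac{c^2}8.
\]
So $\sum f_j=\infty$ on a set of positive measure.

On the other hand, each $f_j$ vanishes a.e.\ outside $Y$. Let $x\in Y$ be a
point whose orbit avoids $y$, as almost every orbit does. There is $n_0$ such
that $T^nx\notin B_{r_n}$ for $n>n_0$. If $f_j(x)>0$, then
$T^nx\in V_j\subset B_{r_n}$ for some $n\le2^j$, and necessarily $n\le n_0$.
This is impossible for large $j$, because the balls $V_j$ shrink to $y$. Hence
$\sum f_j<\infty$ a.e., a contradiction.
\end{proof}

\begin{corollary}\label{erg}
An ergodic system is BC at $y$ if and only if
\[
\liminf_{r\to0}\mu\big(\mu(B_r)\tau_r\le1\big)>0.
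\]
In particular it is BC at $y$ if $\mu(B_r)\tau_r$ converges in distribution, as
$r\to0$, to a law on $[0,\infty]$ which is not concentrated at $\infty$.
\end{corollary}

\begin{proof}
Take $R(r)=\lfloor\mu(B_r)^{-1}\rfloor$. The first claim is the equivalence of
(a) and (d). Under the second hypothesis there is an integer $k$ with
$\liminf_{r\to0}\mu(\tau_r\le kR(r))>0$, and \eqref{sub} reduces this to the
case $k=1$.
\end{proof}

Haydn, Nicol, Persson and Vaienti \cite{HNPV} deduced the BC property from
return time statistics for balls with $\mu(B_{r_n})\ge1/n$, assuming
exponential decay of correlations and a bound on the measure of annuli.
Corollary~\ref{erg} needs only ergodicity besides the limit law, and it covers
every decreasing sequence of balls centred at $y$ with a divergent sum of
measures.

\end{document}
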